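\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,textcomp}
\usepackage[matrix,arrow]{xy}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{corollaryA*}{Corollary A}
\newtheorem*{corollaryB*}{Corollary B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}

\title{All Fano's last Fanos are K-stable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{The ground field is $\CC$ unless another one is named.}

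\begin{document}

\begin{abstract}
We give a short proof that the blow up of any smooth intersection of two quadrics in $\PP^5$
along a smooth conic is K-stable. This reproves a theorem of Cheltsov, Hwang, K\"uronya, Laface,
Mangolte, Massarenti, Park and Zhao, and removes its hypothesis on the discriminant curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:intro}

The name \emph{Fano's last Fanos} refers to the 3-folds of degree $22$ introduced in \cite{Fano}
and brought back to attention by Andreatta and Pignatelli \cite{AndPig}.
They form Family \textnumero 2.16 in the Mori--Mukai list.
A smooth member $X$ of this family has two extremal contractions:
$$
\xymatrix{
&X\ar[ld]_{f}\ar[rd]^{g}&\\
V&&\PP^2}
$$
Here $V=Q_1\cap Q_2$ is a smooth intersection of two quadrics in $\PP^5$, and $f$ blows up a smooth conic $C_2\subset V$.
The conic bundle $g$ comes from the projection from the plane of $C_2$.
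Its non-reduced fibers lie over the singular points of the discriminant quartic $\Delta\subset\PP^2$.

The book \cite{Book} proves that a general $X$ is K-stable, and predicts the same for every smooth $X$.
The K-semistable limits of these 3-folds are studied in \cite[Appendix~A]{KLPZ}.
For smooth members, the best result we know of is the following one.

\begin{theorem*}[{\cite[Main Theorem]{CHK}}]
Let $X$ be defined over a subfield $\Bbbk\subset\CC$, and let $G\subset\mathrm{Aut}(X)$ be a finite subgroup.
If no $\Bbbk$-point of $\mathrm{Sing}(\Delta)$ is fixed by $G$, then $X_{\CC}$ is K-stable.
\end{theorem*}

The proof in \cite[Section~5]{CHK} applies the Abban--Zhuang method \cite{AZ} to several flags,
and computes two-parameter Zariski decompositions for them.
It also relies on estimates for $\delta$-invariants of polarized quartic del Pezzo surfaces \cite{Book,CFKO},
on the divisorial stability of $X$ \cite{Fujita2016}, and on equivariant K-stability \cite{Zhuang}.
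The argument below needs none of this. It also covers the non-reduced fibers,
so the hypothesis on $\mathrm{Sing}(\Delta)$ disappears.

\begin{maintheorem*}
Every smooth complex Fano 3-fold in Family \textnumero 2.16 is K-stable.
\end{maintheorem*}

Applying this to $X_\CC$, and using \cite{CDS,Tian}, we obtain two corollaries.

\begin{corollaryA*}
Let $X$ be a smooth member of Family \textnumero 2.16 over a subfield $\Bbbk\subset\CC$.
Then $X_\CC$ is K-stable. In particular, the theorem of \cite{CHK} quoted above holds.
\end{corollaryA*}

\begin{corollaryB*}
Every smooth complex member of Family \textnumero 2.16 has a K\"ahler--Einstein metric.
\end{corollaryB*}

Let us describe the argument. We write sections of $-mK_X$ as monomials and find their average exponents.
This takes four integrals of polynomials in one variable, and no other integral has to be computed.
Near a fiber $C$ of $g$, we then pass to initial terms, which turns $X$ into a double cover $z^2=B$ with an involution $\iota$.
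At a point fixed by $\iota$, the equation degenerates further to one with at most three terms,
and the required estimate can be read off from the average exponents.
At any other point, a bad divisor can be chosen to be bad at the conjugate point too,
and a conic has too small a degree for this.

Several ideas are borrowed. The Cox coordinates and the use of a general surface $g^{-1}(\text{line})$ through $C$ are taken from \cite{CHK}.
Bases compatible with two filtrations are the starting point of \cite{AZ},
and Lemma~\ref{lemma:initial} is a variant of the adjunction developed there.
Passing to initial terms is a classical way to bound log canonical thresholds, see for example \cite{dFEM}.
Lemma~\ref{lemma:pencil} is a standard observation on torus actions of complexity one, compare \cite{Suess}.
Playing a valuation against its conjugate is modeled on \cite{Zhuang}.
Conic bundles that are themselves double covers were treated, by means of flags, in \cite{CFKP}.

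\section{K-stability}
\label{section:K-stability}

This section states the results on K-stability and log canonical pairs that we use, and derives three general lemmas from them.

\subsection{The valuative criterion}

By a \emph{valuation} on a smooth variety $Y$ we mean $v=\ord_{\mathbf{E}}$ for a prime divisor $\mathbf{E}$ over $Y$.
We write $A(v)$ for its log discrepancy. Thus, a pair $(Y,D)$ is log canonical (lc) at a point $P$
if and only if $v(D)\leqslant A(v)$ for every $v$ whose center contains~$P$.
If $X$ is a smooth Fano 3-fold and $\mathbf{E}$ lies on a birational model $\pi\colon X'\to X$, we put
$$
S_X(v)=\frac{1}{(-K_X)^3}\int_0^\infty\vol\big(\pi^*(-K_X)-u\mathbf{E}\big)du.
$$

\begin{theorem}[{\cite{Fujita2019,Li,BX}}]
\label{theorem:criterion}
The 3-fold $X$ is K-stable if and only if $A(v)>S_X(v)$ for every valuation $v$ on $X$.
\end{theorem}

\subsection{Divisors of basis type}

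Fix $m\geqslant 1$. Let $U$ be an $N$-dimensional space of sections of a line bundle on a smooth variety, or on a smooth germ.
Following \cite{FO}, we associate to a basis $f_1,\ldots,f_N$ of $U$ the \emph{basis type divisor}
$$
D=\frac{1}{mN}\sum_{i=1}^N\dv(f_i).
$$
Let $S(U;v)$ be the maximum of $v(D)$ over all bases.
A basis is \emph{compatible} with a filtration if every step of the filtration is spanned by a part of the basis.
The maximum $S(U;v)$ is attained by every basis compatible with $v$,
that is, with the filtration by the subspaces $\{v\geqslant a\}\subset U$.

\begin{lemma}[{\cite[Lemma~3.1]{AZ}}]
\label{lemma:two}
For any two filtrations of a finite-dimensional vector space, there is a basis compatible with both.
\end{lemma}

For a smooth Fano 3-fold $X$, one has $S_X(v)=\lim_{m\to\infty}S(H^0(X,-mK_X);v)$ by \cite[Section~3]{BJ}.
A few sections may be left out:

\begin{lemma}
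\label{lemma:limit}
Let $U_m\subset H^0(X,-mK_X)$ be subspaces such that $\dim U_m/h^0(X,-mK_X)\to 1$.
Then $S(U_m;v)\to S_X(v)$ for every valuation $v$.
\end{lemma}

\begin{proof}
Take a basis of $H^0(X,-mK_X)$ compatible with $v$ and with the subspace $U_m$.
The proportion of its elements outside $U_m$ tends to $0$, and the numbers $v(f_i)/m$ are bounded independently of~$m$.
\end{proof}

\subsection{Tests for log canonicity}

We need two standard facts about effective $\mathbb{Q}$-divisors.
\begin{itemize}
\item \emph{Inversion of adjunction} \cite[Theorem~5.50]{KM}.
Let $C$ be a smooth curve germ on a smooth surface germ $(\Sigma,P)$, and suppose that $C\not\subset\mathrm{Supp}(\Omega)$.
If $(\Sigma,C+\Omega)$ is not lc at $P$, then $(\Omega\cdot C)_P>1$.
\item \emph{Semicontinuity} \cite[Theorem~3.1]{DK}.
Let $(Y_\tau,P_\tau)$ be a smooth family of germs with a family of divisors $D_\tau$.
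If $(Y_0,D_0)$ is lc at $P_0$, then $(Y_\tau,D_\tau)$ is lc at $P_\tau$ for all small $\tau$.
\end{itemize}

Give the coordinates $x_i$ on $\Aff^n$ non-negative integer weights,
and denote by $\ini(\,\cdot\,)$ the part of lowest weight of a polynomial.
Let $\Phi$ be a polynomial such that $\Phi(0)=0$ and $\ini(\Phi)$ has non-zero differential at $0$.
Let $Y$ and $Y_0$ be the smooth germs at $0$ given by $\Phi=0$ and $\ini(\Phi)=0$.

\begin{lemma}
\label{lemma:initial}
Let $f_1,\ldots,f_N$ be polynomials whose initial parts are linearly independent on $Y_0$.
Then $f_1,\ldots,f_N$ are linearly independent on $Y$.
Denote by $U$ and $U_0$ the spans of the $f_i$ and of the $\ini(f_i)$.
Let $a,b\in\mathbb{Q}_{\geqslant 0}$, and let $h$ be a polynomial with $\ini(h)\vert_{Y_0}\neq 0$. Suppose that
$$
\big(Y_0,\ aD_0+b\dv(\ini(h))\big)
$$
is lc whenever $D_0$ comes from a basis of $U_0$ consisting of weighted homogeneous elements.
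Then $(Y,aD+b\dv(h))$ is lc for every basis type divisor $D$ of $U$.
\end{lemma}

\begin{proof}
The initial part of a non-trivial linear combination of the $f_i$ is a non-trivial linear combination of the $\ini(f_i)$.
It does not vanish on $Y_0$, so the combination itself does not vanish on $Y$.

Suppose that $av(D)+bv(h)>A(v)$ for some $D$ and $v$.
This inequality persists if we take $D$ from a basis compatible both with $v$ and with the filtration by weight.
The initial parts of such a basis form a homogeneous basis of $U_0$, which gives a divisor $D_0$.
Substitute $\tau^{\wt(x_i)}x_i$ for $x_i$ in $\Phi$, in $h$ and in the basis,
and divide each polynomial by the largest possible power of $\tau$.
We get a family of pairs that is isomorphic to $(Y,aD+b\dv(h))$ for $\tau\neq 0$,
and equals $(Y_0,aD_0+b\dv(\ini(h)))$ for $\tau=0$. This contradicts semicontinuity.
\end{proof}

\begin{lemma}
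\label{lemma:pencil}
Let $\varphi$ be a Laurent monomial on $\Aff^3$ that is not a proper power and has exponents of both signs.
Let $D$ be an effective $\mathbb{Q}$-divisor whose components are coordinate planes
or closures of level sets $\{\varphi=\gamma\}\subset(\CC^*)^3$.
Suppose that the coefficients of $D$ are at most $1$,
and that $v(D)\leqslant A(v)$ for every monomial valuation $v$ with $v(\varphi)=0$. Then $(\Aff^3,D)$ is lc.
\end{lemma}

\begin{proof}
Cut the cone of monomial valuations by the plane $v(\varphi)=0$.
This gives a toric modification $T\to\Aff^3$ on which $\varphi$ becomes a morphism to $\PP^1$.
Over $\CC^*$, the 3-fold $T$ is the product of $\CC^*$ and a toric surface.
Therefore $(T,\Theta)$ is lc, where $\Theta$ is the sum of the toric boundary and the fibers over those $\gamma$ that occur in $D$.
Every exceptional divisor of $T\to\Aff^3$ gives a monomial valuation with $v(\varphi)=0$.
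So the hypotheses imply that the log pull back of $D$ to $T$ is at most $\Theta$.
\end{proof}

\section{Equations and sections of Fano's last Fanos}
\label{section:equations}

Let $X$ be a smooth member of Family \textnumero 2.16, and keep the notation of Section~\ref{section:intro}.
Let $E$ be the exceptional divisor of $f$, and put $H=f^*\mathcal{O}_V(1)$ and $F=g^*\mathcal{O}_{\PP^2}(1)$.
Then $E\sim H-F$ and $-K_X\sim H+F$, and $(-K_X)^3=22$.

Fix a point $p\in\PP^2$ and a general line $\ell$ through $p$. Let $C$ be the scheme fiber of $g$ over $p$.
If $C$ is reduced, then \emph{the surface $g^{-1}(\ell)$ is smooth along $C$}.
Indeed, $dg$ has rank $2$ at the smooth points of $C$.
At the node of $C$, if there is one, it has rank $1$, and $\ell$ is transversal to its image.

\subsection{Coordinates}
\label{subsection:coordinates}

Let $\Pi$ be the plane spanned by $C_2$. We choose the quadrics so that $\Pi\subset Q_1$ and $\Pi\cap Q_2=C_2$,
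and we use the same letters for their equations.

\begin{lemma}
\label{lemma:coordinates}
There are coordinates $u_1,u_2,u_3,y,w,z$ on $\PP^5$ such that $g$ is given by $[u_1:u_2:u_3]$,
$p=[1:0:0]$, $\ell=\{u_3=0\}$, $Q_2=z^2-q(u_1,u_2,u_3,y,w)$, and one of the following holds:
\begin{enumerate}
\item[\textup{(I)}] $Q_1=u_2y-u_1w+u_3(az+bu_3)$ for some $a,b\in\CC$;
\item[\textup{(II)}] $Q_1=u_2y+u_3w-u_1^2$, and $y\neq 0$ at both points of $C_2\cap\{z=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u_1,u_2,u_3$ as required, and write $Q_1=u_1\lambda_1+u_2\lambda_2+u_3\lambda_3$ with linear forms $\lambda_i$.
A common zero of the $\lambda_i$ in $\Pi$ is a singular point of $Q_1$, so it does not lie on $C_2$.
In particular, there is at most one such point.
Since $\ell$ is general, $\lambda_2\vert_\Pi$ may be taken to be a general element of the span of the $\lambda_i\vert_\Pi$.

Suppose that $\lambda_1\vert_\Pi\neq 0$, and put $y=\lambda_2$ and $w=-\lambda_1$.
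The point $o=\Pi\cap\{y=w=0\}$ is either the common zero of the $\lambda_i$, or a general point of the line $\Pi\cap\{w=0\}$.
Hence $o\notin Q_2$. Taking for $z$ a suitably scaled equation of the polar hyperplane of $o$, we get $Q_2=z^2-q$.
Adding multiples of $u_3$ to $u_1,u_2,y,w$, we remove these four variables from $\lambda_3$. This gives (I).

Suppose that $\lambda_1\vert_\Pi=0$. Changing $\lambda_2$ and $\lambda_3$ by multiples of $u_1$, we may assume that $\lambda_1=cu_1$.
Here $c\neq 0$, since otherwise $Q_1$ would be singular along a line, which would meet $Q_2$.
Rescale to get $c=-1$, and put $y=\lambda_2$ and $w=\lambda_3$.
Their common zero $o\in\Pi$ is not on $Q_2$, and we define $z$ as before.
The line $\Pi\cap\{y=0\}$ is a general line through $o$, so it is not tangent to $C_2$. This gives (II).
\end{proof}

On $X$ we have $(u_1,u_2,u_3)=(re,se,te)$, where $e$ is an equation of $E$, and $r,s,t$ are sections of $F$.
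The coordinates $y,w,z$ are sections of $H$.
Over the chart $\Aff^2_{s,t}=\{r=1\}$, the 3-fold $X$ is given in $\Aff^2\times\PP^3_{e,y,w,z}$
by $z^2=q(e,se,te,y,w)$ together with
\begin{equation}
\label{equation:eliminate}
w=sy+t(az+bte)\ \text{ in case (I)},\qquad\qquad e=sy+tw\ \text{ in case (II)}.
\end{equation}
We use \eqref{equation:eliminate} to eliminate $w$ or $e$.
This presents $X$ over $\Aff^2$ as a hypersurface in $\Aff^2\times\PP^2_{y_0,y_1,z}$,
where $(y_0,y_1)=(e,y)$ in case (I), and $(y_0,y_1)=(y,w)$ in case (II).
Note that in case (II) the fiber $C$ is isomorphic to $C_2$, so it is smooth.

\subsection{Monomials}
\label{subsection:monomials}

A monomial in $r,s,t,e,y,w,z$ is a section of $-mK_X$ if, for some $j\in[0,1]$,
it has degree $jm$ in $e$, degree $(1+j)m$ in $r,s,t$, and degree $(1-j)m$ in $y,w,z$.
Let $M_m$ be the set of such monomials that are divisible neither by $sy$ nor by $z^2$,
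and let $U_m\subset H^0(X,-mK_X)$ be their span.
We write $\bar s$ for the limit, as $m\to\infty$, of the average over $M_m$ of the exponent of $s$ divided by $m$,
and similarly for the other variables.

Fix $j$ and the exponent of $z$, which is $0$ or $1$.
Up to $O(m)$, there are $\rho_1m^2$ monomials without $y$ and $\rho_2m^2$ monomials without $s$,
where $\rho_1=\frac{1}{2}(1+j)^2$ and $\rho_2=(1+j)(1-j)$. Only $O(m)$ monomials are counted twice. We have
\begin{align*}
\int_0^1(\rho_1+\rho_2)\,dj&=\frac{44}{24}, & \int_0^1j(\rho_1+\rho_2)\,dj&=\frac{23}{24},\\
\int_0^1\frac{1+j}{3}\rho_1\,dj&=\frac{15}{24}, & \int_0^1\frac{1-j}{2}\rho_2\,dj&=\frac{5}{24}.
\end{align*}
The first integral gives
\begin{equation}
\label{equation:count}
|M_m|=\tfrac{22}{6}m^3+O(m^2)=h^0(X,-mK_X)+O(m^2).
\end{equation}
The other three give $\bar e$, $\bar s$ and $\bar y$.
Since $\bar z=0$, $\bar y+\bar w=1-\bar e$, $\bar r+\bar s+\bar t=1+\bar e$ and $\bar r=\bar t$, we get
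\begin{equation}
\label{equation:averages}
(\bar s,\bar t,\bar e,\bar y,\bar w)=\tfrac{1}{44}(15,26,23,5,16).
\end{equation}

\subsection{Degeneration to a double cover}
\label{subsection:degeneration}

Give $y_0$ and $y_1$ weight $0$, and put
\begin{equation}
\label{equation:weights}
\wt(s,t,z)=\begin{cases}
(0,1,0)&\text{if $C$ is reduced},\\
(2,2,1)&\text{if $C$ is not reduced}.
\end{cases}
\end{equation}
The initial part of the equation of $X$ defines a hypersurface
$$
X_0=\big\{z^2=B(s,t,y_0,y_1)\big\}\subset\Aff^2\times\PP^2.
$$
It has the same fiber $C$ over $s=t=0$, and it carries the involution $\iota\colon z\mapsto -z$.
Moreover, it is smooth along $C$:
\begin{itemize}
\item If $C$ is reduced, then $B$ does not depend on $t$, and $X_0=\Sigma\times\Aff^1_t$,
where $\Sigma$ is the part of $g^{-1}(\ell)$ over our chart.
\item If $C$ is not reduced, then we are in case (I) and $q(e,0,0,y,0)=0$. So $B=sb_1+tb_2$ for quadratic forms $b_1,b_2$ in $e,y$.
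The discarded terms lie in the ideal $(s,t,z)^2$. Hence $X_0$ is smooth along $C$ because $X$ is.
Equivalently, $b_1$ and $b_2$ have no common zero in $\PP^1$.
\end{itemize}
In particular, $B$ is not a square, so $X_0$ is irreducible.

By \eqref{equation:eliminate}, the initial part of a monomial is obtained by putting $r=1$
and replacing $w$ (case (I)) or $e$ (case (II)) by $sy$.
Two monomial sections of $-mK_X$ have the same initial part exactly when their ratio
is a power of $sy/(rw)$, respectively of $sy/(r^2e)$.
So the initial parts of the elements of $M_m$ are \emph{distinct} monomials in $s,t,y_0,y_1,z$.
They have degree at most $1$ in $z$, hence they are linearly independent on $X_0$.
Denote their span by $W_m$. By \eqref{equation:averages}, their average exponents, divided by $m$, have the following limits:
\begin{equation}
\label{equation:table}
\renewcommand{\arraystretch}{1.3}
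\begin{array}{c|ccccc}
&s&t&y_0&y_1&z\\ \hline
\text{case (I)}&31/44&26/44&23/44&21/44&0\\
\text{case (II)}&38/44&26/44&28/44&16/44&0
\end{array}
\end{equation}

The space $W_m$ is $\iota$-invariant. For $\gamma\in\CC$, it is also invariant under the substitutions
\begin{equation}
\label{equation:substitutions}
t\mapsto t+\gamma s\qquad\text{and}\qquad y_1\mapsto y_1+\gamma y_0.
\end{equation}
Indeed, $W_m$ contains the initial part of every monomial section of $-mK_X$ not divisible by $z^2$,
and \eqref{equation:substitutions} is induced by substitutions that preserve the degrees:
$t\mapsto t+\gamma s$, and either $(y,w)\mapsto(y+\gamma re,w+\gamma se)$ in case (I), or $w\mapsto w+\gamma y$ in case (II).

\section{K-stability of all Fano's last Fanos}
\label{section:proof}

We keep the notation of Section~\ref{section:equations}.
We first bound the singularities of basis type divisors of $W_m$ at the points of $C$ fixed by $\iota$,
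then at the remaining points of $C$, and finally return to $X$.
The symbol $o(1)$ stands for a quantity that depends only on $m$ and tends to $0$.

\subsection{The estimate at fixed points}

The points of $C$ fixed by $\iota$ are those with $z=0$. If $C$ is not reduced, these are all its points.

\begin{proposition}
\label{proposition:fixed}
Let $m\gg 0$, and let $D$ be a basis type divisor of $W_m$.
Then $(X_0,\frac{44}{43}D)$ is lc at every point $P\in C\cap\{z=0\}$.
\end{proposition}

\begin{proof}
If $y_0(P)\neq 0$, use \eqref{equation:substitutions} to arrange that $y_1(P)=0$, and put $(y_0,y_1)=(1,\xi)$.
If $y_0(P)=0$, which happens only in case (I), put $(y_0,y_1)=(\xi,1)$.
Now $P$ is the origin, and $X_0$ is given by $z^2=B(s,t,\xi)$.
We will apply Lemma~\ref{lemma:initial} to $X_0$, with $h=1$ and with new, positive weights.
Since $W_m$ is spanned by monomials, it does not change when we take initial parts.
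So we may replace $X_0$ by $Y_0=\{\ini(z^2-B)=0\}$, and assume that $D$ comes from a homogeneous basis.
There are three possibilities.

\begin{enumerate}
\item[(a)] \emph{$C$ is smooth at $P$, and $\xi=y_1$.} Then $B$ contains the monomial $\xi$.

\item[(b)] \emph{$C$ is reduced, and \textup{(a)} fails.} Then we are in case (I),
and $B(0,0,\xi)$ has order $k\in\{1,2\}$ at $0$. Moreover, $B$ contains the monomial $s$.
If $k=2$, this holds because $X_0$ is smooth at $P$.
If $\xi=e$, it holds because $B(s,0,0)=q(0,0,0,1,s)$ has simple roots, the conic $C_2$ being smooth.
Put $(x,x')=(s,t)$ and $\mu=\xi^k$.

\item[(c)] \emph{$C$ is not reduced.} Using $t\mapsto t+\gamma s$, arrange that one of $b_1,b_2$ vanishes at $P$,
say to order $k\in\{1,2\}$. The other one does not vanish at $P$.
Rename $s,t$ as $x,x'$ in such an order that $B$ contains the monomial $x$, and put $\mu=x'\xi^k$.
\end{enumerate}

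In (a), take general weights with $2\wt(z)=\wt(\xi)<\wt(s)$.
After rescaling, $Y_0=\{z^2=\xi\}$ is the affine space with coordinates $s,t,z$, and the only homogeneous basis is the monomial one.
By \eqref{equation:table}, the divisor $D$ is a combination of the three coordinate planes
with coefficients at most $\frac{38}{44}$, $\frac{26}{44}$ and $2\cdot\frac{21}{44}$, up to $o(1)$. The assertion follows.

In (b) and (c), take general weights with $2\wt(z)=\wt(x)=\wt(\mu)$. After rescaling,
$$
Y_0=\{z^2=x+\mu\}\cong\Aff^3_{z,x',\xi}.
$$
Put $\varphi=z/\xi$ if $\mu=\xi^2$, and $\varphi=z^2/\mu$ otherwise.
As the weights are general, a homogeneous element of $W_m$ is a monomial in $z,x',\xi$ times a Laurent polynomial in $\varphi$.
So the components of $D$ are as in Lemma~\ref{lemma:pencil}.
Since $\frac{85}{88}<\frac{43}{44}$, it is enough to show that
\begin{equation}
\label{equation:goal}
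S(W_m;v)\leqslant\Big(\frac{85}{88}+o(1)\Big)A(v)
\end{equation}
when $v$ is a monomial valuation with $v(\varphi)=0$, and when $v=\ord_Z$ for a component $Z$ of $D$.

\emph{Let $v$ be monomial with $v(\varphi)=0$.} Then $x=z^2-\mu$ is homogeneous for $v$,
so the monomial basis of $W_m$ is compatible with $v$.
We have $A(v)=v(z)+v(x')+v(\xi)$ and $v(x)=2v(z)=v(\mu)\leqslant v(x')+2v(\xi)$.
Up to $o(1)A(v)$, the first row of \eqref{equation:table} gives
$$
44\,S(W_m;v)\leqslant 62v(z)+31v(x')+23v(\xi)\leqslant\frac{85}{2}A(v).
$$

\emph{Let $v=\ord_Z$ with $\iota(Z)\neq Z$.} Then $\mu=\xi^2$ and $Z=\{z=\gamma\xi\}$ with $\gamma\neq 0$.
By Lemma~\ref{lemma:two}, some basis type divisor $D'$ contains both $Z$ and $\iota(Z)$ with coefficient $S(W_m;v)$.
Let $v'$ be the monomial valuation with $v'(z)=v'(\xi)=1$ and $v'(x')=0$.
Then $2S(W_m;v)\leqslant v'(D')\leqslant S(W_m;v')$ and $A(v')=2$. So \eqref{equation:goal} for $v'$ implies \eqref{equation:goal} for $v$.

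\emph{Let $v=\ord_Z$ with $\iota(Z)=Z$.} Then the filtration defined by $v$ is the direct sum of its restrictions
to the two eigenspaces of $\iota$. These consist of elements $\psi$ and $z\psi$, respectively, with $\psi\in\CC[x,x',\xi]$.
The double cover $Y_0\to\Aff^3_{x,x',\xi}$ maps $Z$ either onto a coordinate plane or onto a surface $\{x=\gamma\mu\}$ with $\gamma\neq 0$.
In the first case, the cover is unramified at the generic point of $Z$, so the monomial basis is compatible with $v$,
and $S(W_m;v)\leqslant\frac{31}{44}+o(1)$.
In the second case, view $\psi$ and $x-\gamma\mu$ again as forms in $e,y$.
Whether $\xi=e$ or $\xi=y$, the latter form has positive degree in $y$. Therefore
$$
v(\psi)\leqslant 2\deg_y(\psi)\qquad\text{and}\qquad v(z\psi)\leqslant 2\deg_y(\psi)+1.
$$
In each eigenspace, choose a basis compatible with $v$ and with the filtration by $\deg_y$.
The average of $\deg_y$ over the resulting basis of $W_m$ is the same as over the monomial basis.
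Hence $S(W_m;v)\leqslant 2\cdot\frac{21}{44}+o(1)$, and \eqref{equation:goal} is proved.
\end{proof}

\subsection{The estimate along a reduced fiber}

We return to the weights \eqref{equation:weights}.

\begin{proposition}
\label{proposition:reduced}
Suppose that $C$ is reduced. Let $m\gg 0$, and let $D$ come from a basis of $W_m$ that is homogeneous in $t$.
Then $(X_0,D+\frac{1}{44}\dv(s))$ is lc at every point $P\in C$.
\end{proposition}

\begin{proof}
The divisor $\dv(s)=C\times\Aff^1$ has normal crossings.
If $z(P)=0$, the assertion follows from Proposition~\ref{proposition:fixed}, because a convex combination of lc boundaries is lc.

Let $z(P)\neq 0$. Then $P$ and $\iota(P)$ are two distinct smooth points of $C$.
Write $W_m=\bigoplus_it^iW_{m,i}$, where each $W_{m,i}$ is an $\iota$-invariant space of sections of $mH\vert_\Sigma$.
Then $D=\kappa\dv(t)+\Omega\times\Aff^1$, where $\kappa=\frac{26}{44}+o(1)<1$,
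and $\Omega$ is a divisor on $\Sigma$ with $\Omega\cdot C=H\cdot C=2$.
So it suffices to show that $(\Sigma,\Omega+\frac{1}{44}C)$ is lc at $P$.

Suppose that some valuation $v$ on $\Sigma$ violates this.
Replace the basis of each $W_{m,i}$ by one that is compatible with both $v$ and $\iota_*v$.
Now $\Omega$ maximizes both valuations, and the two maxima are equal.
So the new pair $(\Sigma,\Omega+\frac{1}{44}C)$ is lc neither at $P$ nor at $\iota(P)$.
Every component of $C$ contains a point with $z=0$, where the assertion is already proved.
Hence its coefficient in $\Omega+\frac{1}{44}C$ is at most $1$.
Let $\Omega'$ be obtained from $\Omega$ by deleting the components of $C$.
Then $(\Sigma,C+\Omega')$ is lc neither at $P$ nor at $\iota(P)$.
Each component of the fiber $C$ has zero intersection with $C$, so inversion of adjunction gives
$$
2=\Omega\cdot C=\Omega'\cdot C\geqslant(\Omega'\cdot C)_P+(\Omega'\cdot C)_{\iota(P)}>2,
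$$
which is absurd.
\end{proof}

\subsection{The proof}
\label{subsection:proof}

Let $v$ be a valuation on $X$ with center $Z$.
By Theorem~\ref{theorem:criterion}, we have to show that $A(v)>S_X(v)$.

Suppose first that $g(Z)=\PP^2$. Then $Z$ is a surface, $v=\ord_Z$ and $A(v)=1$.
Since $H$ and $F$ generate $\mathrm{Pic}(X)$, the degree of $Z$ on a general fiber of $g$ is a positive even number,
while that of $-K_X$ is $2$. Hence the continuous non-increasing function $\vol(-K_X-uZ)$ vanishes for $u\geqslant 1$, and $S_X(v)<1$.

Otherwise, $g(Z)$ is a point or a curve.
Choose a point $p\in g(Z)$ and a curve $\Gamma\subset\PP^2$ that contains $g(Z)$ and is smooth at $p$.
Apply Section~\ref{section:equations} to $p$, and pick a point $P\in Z\cap C$.
We use Lemma~\ref{lemma:initial} in an affine chart $y_0=1$ or $y_1=1$ containing $P$, with the weights \eqref{equation:weights}.
All coordinates of positive weight vanish at $P$, so we can move $P$ to the origin by translating coordinates of weight $0$.
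The lemma shows that $M_m$ is a basis of $U_m$.
Thus $S(U_m;v)\to S_X(v)$ by \eqref{equation:count} and Lemma~\ref{lemma:limit}.

If $C$ is not reduced, then $z(P)=0$. Proposition~\ref{proposition:fixed} and Lemma~\ref{lemma:initial}
give $A(v)\geqslant\frac{44}{43}S(U_m;v)$ for $m\gg 0$. In the limit,
$$
S_X(v)\leqslant\frac{43}{44}A(v)<A(v).
$$

If $C$ is reduced, let $h(s,t)$ be an equation of $\Gamma$. Then $v(h)>0$.
The general line $\ell$ is transversal to $\Gamma$ at $p$, so $\ini(h)=h(s,0)$ is $s$ times a unit near $P$.
Proposition~\ref{proposition:reduced} and Lemma~\ref{lemma:initial}
give $A(v)\geqslant S(U_m;v)+\frac{1}{44}v(h)$ for $m\gg 0$. In the limit,
$$
S_X(v)\leqslant A(v)-\frac{1}{44}v(h)<A(v).
$$
Main Theorem is proved. \qed

\begin{remark}
The table \eqref{equation:table} can be checked against \cite[Section~5.2]{CHK},
where the following numbers are obtained from Zariski decompositions.
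The invariant $S_X$ of the surface $g^{-1}(\ell)$ is $\frac{13}{22}=\frac{26}{44}$.
The flag used there in our case (II) gives $\frac{19}{22}=\frac{38}{44}$ and $\frac{8}{11}=2\cdot\frac{16}{44}$.
The blow up of a node of $C$ lying on $E$ gives $\frac{85}{44}=2\cdot\frac{31}{44}+\frac{23}{44}$.
\end{remark}

\end{document}
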